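\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hc}{\mathrm{hc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\begin{center}
\LARGE\bf Causality and Phenomenology of SUGRA Extensions of the Starobinsky Model
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Abstract}
We determine which $F(R)$ models have a causal embedding in the general ghost-free higher-derivative action of Ferrara, Kallosh, Linde and Porrati for new minimal supergravity. Such an embedding exists if and only if the inflaton potential nowhere exceeds the Starobinsky potential of the same mass. This excludes the Born--Infeld (BI) extended model with $\beta>0$, and the negative $R^4$ term that has been used to fit the ACT data. For all causal extensions whose effective $R^4$ coupling does not weaken with curvature, we prove at first order in slow roll that $n_s$ and $r$ are at most their Starobinsky values. Planck data and $50$--$60$ e-folds then require $4.5\times10^{-5}<e<6.6\times10^{-5}$ for the coupling and $M_{\rm BI}>0.137M_{\rm pl}$ for the BI scale. We also solve the causal BI model in closed form, and construct a causal model with a weakening coupling that gives $n_s=0.9745$.

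\section{Introduction}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
Data & Spectral index $n_s$\\ \hline
Planck 2018 \cite{Planck}, range adopted in \cite{Man} & $[0.9577,\,0.9673]$\\ \hline
Planck + ACT + SPT \cite{SPT} & $0.9679\pm0.0033$\\ \hline
Planck + ACT + lensing + DESI \cite{ACT} & $0.9743\pm0.0034$\\ \hline
\end{tabular}
\caption{Observed spectral index. We take the scalar amplitude to be $A_s=2.1\times10^{-9}$.}
\label{tab:data}
\end{table}

The Starobinsky model \cite{Star} agrees with Planck, but the last combination in Table~\ref{tab:data} prefers a larger spectral index. Higher powers of the curvature shift $n_s$ \cite{Huang,Ivanov}, and a small negative $R^3$ or $R^4$ term supplies the required increase \cite{AAK}, at the price of some tuning \cite{DUZ}. It is therefore important to know which corrections a consistent high energy theory can provide.

In new minimal supergravity (SUGRA), the Starobinsky inflaton shares a multiplet with a massive vector \cite{CFPS}. Farakos, Kehagias and Riotto constructed the $R^4$ invariant \cite{FKR}. Ferrara, Kallosh, Linde and Porrati (FKLP) then gave a general ghost-free action, which has no $R^3$ term but admits every $R^n$ with $n\geq4$, with arbitrary coefficients \cite{FKLP}.

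One member of this class is the BI-extended model \cite{ASY,AIKK},
\begin{equation}\label{FBI}
F_{\rm BI}(R)=R+\frac{2g^2}{3\beta}\left(\sqrt{1+12\beta R^2}-1\right),\qquad
e=\frac1g,\qquad \alpha^4=M_{\rm BI}^4=\frac{g^2}{|\beta|},
\end{equation}
written here in units $M_{\rm pl}=1$. Man \cite{Man} studied it numerically for $\beta>0$, found an inflationary history close to Starobinsky's, and reported the limits $e\leq2.8\times10^{-4}$ and $\alpha\leq0.41$. That analysis, like the others just mentioned, sets the vector to zero when computing inflation.

In this paper we keep the vector and require that it does not travel faster than light. The use of subluminality to restrict couplings is familiar from \cite{Adams}, and it was applied to the goldstino in \cite{BCD}. The causality conditions of nonlinear electrodynamics are due to Schellstede, Perlick and L\"ammerzahl \cite{SPL}; see also \cite{BLST,RT}. Our new result is a necessary and sufficient condition on $F(R)$ for the entire FKLP class, together with the bounds on inflation that follow from it.

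Sections~\ref{sec:form} and \ref{sec:star} fix the notation and recall the Starobinsky model. Section~\ref{sec:ext} proves the causality criterion and applies it to Eq.~(\ref{FBI}). Section~\ref{sec:bounds} derives bounds on $(n_s,r)$ and on the parameters. Section~\ref{sec:ex} solves two causal models. The scope of the results is discussed in Section~\ref{sec:disc}, and Section~\ref{sec:concl} concludes.

\section{Basic Formalism}\label{sec:form}
Consider the Lagrangian $\frac12F(R)$, where $F=R+4g^2R^2+O(R^3)$ is smooth and satisfies $F'>0$, $F''>0$ on an open interval containing $R=0$. The inflaton mass is $m^2=1/(24g^2)$. Define
\begin{equation}
y=F'(R)=\exp\left(\sqrt{2/3}\,\phi\right),\qquad z=y-1,\qquad \xi=\frac{z}{4g},
\end{equation}
and let $\mathcal I$ be the range of $\xi$. The Einstein frame potential is
\begin{equation}\label{U}
V=\frac{U(\xi)}{y^2},\qquad U=\frac{RF'-F}{2},\qquad U'(\xi)=2gR .
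\end{equation}
Thus $U''>0$ and $U=\xi^2/2+O(\xi^3)$. Conversely, such a $U$ determines $F$.

We describe slow roll by $s=d\ln V/d\ln y$. Then $\epsilon_V=s^2/3$ and $\eta_V=\frac23(s^2+y\,ds/dy)$, and at first order
\begin{equation}\label{obs}
r=\frac{16}{3}s^2,\qquad 1-n_s=\frac23s^2-\frac43\,y\frac{ds}{dy},\qquad
A_s=\frac{V}{8\pi^2s^2},\qquad N=\frac32\int_{y_{\rm end}}^{y_\hc}\frac{dy}{ys}.
\end{equation}
Observables are evaluated at horizon crossing (hc). Inflation takes place at $z>0$ with $0<s<\sqrt3$, and ends at $s=\sqrt3$. As in \cite{Man}, all predictions below refer to these first order formulae. The bounds involve no expansion in the curvature corrections.

\section{The Starobinsky Model in Brief}\label{sec:star}
For $F=R+4g^2R^2$ we have $V_\St=\xi^2/(2y^2)$ and $s=2/z$. Hence
\begin{equation}\label{St}
r=\frac{64}{3z^2},\qquad 1-n_s=\nu(z):=\frac{8(z+2)}{3z^2},\qquad
N_\St(z)=\frac34\int_{2/\sqrt3}^{z}\frac{z'\,dz'}{1+z'} .
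\end{equation}
We write $z_\St(N)$, $n_s^\St(N)$ and $r^\St(N)$ for the values at $N$ e-folds.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & $z_\St$ & $n_s^\St$ & $10^3r^\St$ & $1-8/[3(z_\St+2)]$\\ \hline
50 & 71.34 & 0.96157 & 4.19 & 0.9636\\ \hline
55 & 78.09 & 0.96498 & 3.50 & 0.9667\\ \hline
60 & 84.84 & 0.96783 & 2.96 & 0.9693\\ \hline
\end{tabular}
\caption{Values of Eq.~(\ref{St}). The last column is used in Section~\ref{sec:bounds}.}
\label{tab:St}
\end{table}

\section{The Causal Extended Models}\label{sec:ext}
The FKLP action is \cite{FKLP}
\begin{equation}\label{action}
\left[\tfrac32L_0V_R\right]_D-\gamma\left[\mathcal W^2\right]_F
+\left[\frac{\mathcal W^2\bar{\mathcal W}^2}{L_0^2}\,
\Psi\left(\Sigma\frac{\bar{\mathcal W}^2}{L_0^2},\,
\bar\Sigma\frac{\mathcal W^2}{L_0^2},\,
\frac{\mathcal D^\alpha\mathcal W_\alpha}{L_0}\right)\right]_D .
\end{equation}
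Here $L_0$ is the linear compensator, $\mathcal W_\alpha$ is the field strength of the real multiplet $V_R$, and $\Sigma$ is the chiral projector. FKLP write $\Psi$ as a power series; we allow any smooth real function.

Let $A_\mu$ be the canonically normalized vector, with field strength $\mathcal F_{\mu\nu}$ and invariants $S=(\vec\cE^{\,2}-\vec\cB^{\,2})/2$ and $P=\vec\cE\cdot\vec\cB$. Let $B_\mu$ be the auxiliary vector. The monomials of $\Psi$ give the bosonic terms $(\mathcal F^{+2}-D^2)^{1+k}(\mathcal F^{-2}-D^2)^{1+l}D^p$ \cite{FKLP}, where $\mathcal F^{\pm2}-D^2\propto S+D^2/2\pm iP$. In the normalization of \cite{ASY}, with $\gamma=9g^2$, the bosonic Lagrangian is therefore
\begin{align}
\mathcal L&=\frac12\hat R-\frac{1}{4g}A_\mu B^\mu+L(S,P,D),
& \hat R&=R+\tfrac32B_\mu B^\mu,\quad D=2g\hat R,\label{LJ}\\
L&=S+\tfrac12D^2+\Pi\,\Lambda(S,P,D),
& \Pi&=\left(S+\tfrac12D^2\right)^2+P^2.\label{L}
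\end{align}
The smooth function $\Lambda$ is arbitrary, and $F(R)=R+2L(0,0,2gR)$.

To pass to the Einstein frame, we impose $D=2g\hat R$ by adding $\xi(2g\hat R-D)$ and treat $D$ as independent. Eliminating $D$ produces
\begin{equation}\label{Lhat}
\hat L(S,P,\xi)=L-\xi D\qquad\text{at}\qquad \partial_DL=\xi .
\end{equation}
The $B_\mu$ equation gives $B_\mu=A_\mu/(6gy)$. After multiplying the metric by $y$ we find
\begin{equation}\label{LE}
\mathcal L_E=\frac12R-\frac12(\partial\phi)^2-\frac{m^2}{2y^2}A_\mu A^\mu+\frac1{y^2}\hat L(y^2S,y^2P,\xi).
\end{equation}

Consider the set of purely magnetic configurations
\begin{equation}
\Omega_0=\{(S,P,\xi):\ P=0,\ -\xi^2/2\leq S\leq0,\ \xi\in\mathcal I\},
\end{equation}
on which $\cB^2/2$ is at most the Starobinsky value of $U$. We call Eq.~(\ref{L}) an \emph{embedding} of $F$ if Eq.~(\ref{Lhat}) has a smooth solution $D(S,P,\xi)$ with $\partial_D^2L\neq0$ on a neighbourhood of $\Omega_0$, and $\hat L(0,0,\xi)=-U(\xi)$. The embedding is \emph{causal} if, on that neighbourhood, $\hat L_S>0$ and the characteristic cones of the bosonic equations are Lorentzian and lie on or inside the light cone. Subscripts $S,P,\xi$ denote derivatives.

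\medskip
\noindent\textbf{Result 1.} \emph{$F$ has a causal embedding if and only if}
\begin{equation}\label{crit}
V(\phi)\leq V_\St(\phi)=\frac34m^2\left(1-e^{-\sqrt{2/3}\,\phi}\right)^2
\end{equation}
\emph{throughout the range of $\phi$, that is, $U\leq\xi^2/2$ on $\mathcal I$.}
\medskip

The next two subsections prove the two directions.

\subsection{From causality to the potential}
Consider the Bogomolny configurations $S=-\xi^2/2$, $P=0$, $D=\xi$. Both $\Pi$ and its gradient vanish there. So, whatever $\Lambda$ is,
\begin{equation}
L=0,\qquad \partial_SL=1,\qquad \partial_DL=\xi .
\end{equation}
These configurations thus solve Eq.~(\ref{Lhat}). They also lie on the chosen branch. Indeed, the set of $\xi\in\mathcal I$ with $D(-\xi^2/2,0,\xi)=\xi$ is closed, is open because $\partial_D^2L\neq0$, and contains $0$ because $D(0,0,0)=U'(0)=0$. Hence
\begin{equation}\label{BPS}
\hat L(-\xi^2/2,0,\xi)=-\xi^2,\qquad \hat L_S(-\xi^2/2,0,\xi)=1 .
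\end{equation}

Causality requires $\hat L_{SS}\geq0$ at fixed $\xi$. This is one of the conditions of \cite{SPL}, and Appendix~\ref{app:char} derives it for the coupled system (\ref{LE}). A convex function lies above its tangent, so Eq.~(\ref{BPS}) gives
\begin{equation}
-U(\xi)=\hat L(0,0,\xi)\geq-\xi^2+\frac{\xi^2}{2},
\end{equation}
which is Eq.~(\ref{crit}).

Every neighbourhood of the vacuum contains the part of $\Omega_0$ with small $|\xi|$, and $\partial_D^2L=1$ in the vacuum. Causality for arbitrarily weak fields therefore already gives Eq.~(\ref{crit}) near $\phi=0$. If the first correction to $R+4g^2R^2$ is $c_nR^n$, then $U=\xi^2/2-\frac12c_n(\xi/2g)^n+\dots$, and $\xi$ takes both signs. We conclude that \emph{the lowest curvature correction must be an even power with a positive coefficient}.

\subsection{From the potential to a causal action}\label{sec:suff}
We use the BI Lagrangian with inverse tension $\lambda$,
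\begin{equation}\label{Llam}
L_\lambda(S,P)=\frac{1-\sqrt\Delta}{\lambda}
=S+\frac{\lambda\,(S^2+P^2)}{1-\lambda S+\sqrt\Delta},\qquad
\Delta=1-2\lambda S-\lambda^2P^2 .
\end{equation}
Extremizing $L_\lambda(S+D^2/2,P)-\xi D$ over $D$ gives the known expression \cite{Kuz,ASY}
\begin{equation}\label{LhatBI}
\hat L=\frac1\lambda\left(1-\sqrt{1+\lambda\xi^2}\,\sqrt\Delta\right).
\end{equation}
In a frame with $\vec\cE\parallel\vec\cB$, both transverse polarizations move across the fields with speed $c$, where (Appendix~\ref{app:char})
\begin{equation}\label{speed}
c^2=\frac{1-\lambda\cE^2}{1+\lambda\cB^2}.
\end{equation}
So Eq.~(\ref{LhatBI}) is causal on its whole domain when $\lambda\geq0$. This remains true if $\lambda$ depends on the inflaton, a possibility considered in \cite{ASY} for the massive vector multiplet.

Given $U\leq\xi^2/2$, we choose
\begin{equation}\label{lam}
\lambda(\xi)=\frac{\xi^2-2U(\xi)}{U(\xi)^2}\geq0 .
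\end{equation}
The numerator is non-negative and $O(\xi^3)$, hence $O(\xi^4)$, so $\lambda$ is smooth at $\xi=0$. Equation~(\ref{lam}) implies $(1+\lambda U)^2=1+\lambda\xi^2$, and therefore $\hat L(0,0,\xi)=-U$.

It remains to show that this $\hat L$ comes from a pure SUGRA action (\ref{action}). Appendix~\ref{app:reg} proves that the Legendre transformation in $\xi$ is invertible near $\Omega_0$, and that its result has the form (\ref{L}) with smooth $\Lambda$. This completes the proof of Result~1.

\subsection{The BI-extended model}
The model (\ref{FBI}) corresponds to $L=L_\lambda(S+D^2/2,P)$ with the constant
\begin{equation}
\lambda=-\frac{3\beta}{g^2}.
\end{equation}
For $\beta>0$ the tension is negative, and Eq.~(\ref{speed}) gives $c>1$ for arbitrarily weak fields.\footnote{We follow the first line of Eq.~(28) of \cite{ASY}. The determinant in its second line, which is also used in \cite{Man}, gives the vector a wrong-sign kinetic term if read literally. Note also that Eq.~(36) of \cite{ASY} is the potential for positive tension, whereas its Eq.~(37), adopted in \cite{AIKK,Man}, is the $F(R)$ for negative tension.} Moreover,
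\begin{equation}
U=\frac{1-\sqrt{1-|\lambda|\xi^2}}{|\lambda|}>\frac{\xi^2}{2}\qquad(\xi\neq0),
\end{equation}
so no other choice of $\Psi$ can make this $F$ causal. The usual stability conditions $F'>0$ and $F''>0$ hold for all $R\geq0$ and do not reveal the problem. The causal BI model has $\beta<0$, and its curvature is bounded by $(12|\beta|)^{-1/2}$.

In the same way, Result~1 excludes every completion of the form (\ref{action}) of the term $\delta_4R^4/(48m^6)$ with $\delta_4=-2.02\times10^{-7}$, which fits the ACT result in \cite{AAK}.

\section{Bounds on Observables and Parameters}\label{sec:bounds}
For $R\geq0$ write
\begin{equation}
F=R+2\ell(\tau),\qquad \tau=2g^2R^2,\qquad K(\tau)=\ddot\ell(\tau),
\end{equation}
where dots denote $d/d\tau$, $\ell(0)=0$ and $\dot\ell(0)=1$. Since $F=R+4g^2R^2+4g^4K(0)R^4+\dots$, we call $K$ the effective $R^4$ coupling. We consider two conditions on its magnitude, for $0\leq\tau'\leq\tau\leq\tau_\hc$:
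\begin{equation}
\text{(A)}\quad |K(\tau)|\geq\tfrac12|K(\tau')|,\qquad\qquad
\text{(B)}\quad |K(\tau)|\geq|K(\tau')| .
\end{equation}
Neither fixes the sign of $K$. Condition (A) holds whenever $R^4$ dominates the corrections, in the sense that $|K-K(0)|\leq|K(0)|/3$. Condition (B) holds for any convergent series $\sum_{n\geq4}c_nR^n$ whose coefficients have a common sign. This includes the causal BI model, for which $K=\lambda(1-2\lambda\tau)^{-3/2}$.

\subsection{The $n_s$--$r$ plane}

\noindent\textbf{Result 2.} \emph{If $F$ has a causal embedding and satisfies (A), then $z_\hc\leq z_\St(N)$ and}
\begin{equation}\label{resA}
r\leq r^\St(N),\qquad 1-n_s\geq\sqrt{\frac r3}+\frac r4,\qquad
n_s<1-\frac{8}{3\,[z_\St(N)+2]} .
\end{equation}
\emph{If it satisfies (B) and $N\geq7$, then also}
\begin{equation}\label{resB}
n_s\leq n_s^\St(N).
\end{equation}

The Starobinsky model attains each of the non-strict bounds, so they cannot be improved.

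To prove Result~2, we first fix the sign of $K$. From Eq.~(\ref{U}),
\begin{equation}\label{Utau}
\xi=\sqrt{2\tau}\,\dot\ell,\qquad U=2\tau\dot\ell-\ell,\qquad U'=\sqrt{2\tau},\qquad
U''=\frac1{\dot\ell+2\tau K}.
\end{equation}
By (A), once $K$ is non-zero it cannot return to zero, so it has a single sign. If it were negative somewhere, we would have $\dot\ell\leq1$ and $U'\geq\xi$, strictly on some interval. Then $U>\xi^2/2$ at horizon crossing, contrary to Result~1. Hence $K\geq0$.

Next define
\begin{equation}\label{delta}
\delta=\frac{2(\tau\dot\ell-\ell)}{U}=\frac2U\int_0^\tau\tau'K(\tau')\,d\tau'\geq0,\qquad
\sigma=\frac{4\tau^2K}{U}-\delta,\qquad Q=\frac{\sigma}{2+\sigma}.
\end{equation}
Bounding $K(\tau')$ in the integral gives $\sigma\geq\delta$ under (A), and $\sigma\geq3\delta$ under (B). Equation~(\ref{Utau}) gives $\xi U'/U=2-\delta$ and $U'^2/(UU'')=2+\sigma$. Since $s+2=d\ln U/d\ln y$, we obtain
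\begin{equation}\label{s}
s=\frac{2-y\delta}{z},\qquad
y\frac{ds}{dy}=(2+s)-(2+s)^2\,\frac{1+\sigma}{2+\sigma}
=-\frac{s(2+s)}2-\frac{(2+s)^2}{2}Q .
\end{equation}
Inserting this in Eq.~(\ref{obs}) yields the identity
\begin{equation}\label{master}
\frac34(1-n_s)=s(1+s)+\frac12(2+s)^2Q .
\end{equation}

Assume (A), so that $Q\geq0$. Since $s\leq2/z$, inflation ends at $z\leq2/\sqrt3$, and Eq.~(\ref{obs}) gives $N\geq N_\St(z_\hc)$. Thus $z_\hc\leq z_\St(N)$. Also $ds/dN\leq-s^2(2+s)/3$, so
\begin{equation}
N\leq\int_{s_\hc}^{\sqrt3}\frac{3\,ds}{s^2(2+s)},
\end{equation}
with equality for the Starobinsky model. This is the first bound in Eq.~(\ref{resA}). The second follows by dropping $Q$ in Eq.~(\ref{master}). For the third, use $Q\geq\delta/(2+\delta)\geq(2-sz)/(2z+4)$ to find
\begin{equation}\label{half}
\frac34(1-n_s)>s+2Q\geq\frac{2+2s}{z+2}>\frac{2}{z+2},
\end{equation}
and then $z_\hc\leq z_\St(N)$.

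Now assume (B), and put $\rho=2/z-s=y\delta/z\geq0$. Then $Q\geq3\delta/(2+3\delta)=3\rho/(2+s+4\rho)$, while $\frac34\nu(z)=(s+\rho)(1+s+\rho)$. Using $(2+s)^2/(2+s+4\rho)\geq2+s-4\rho$ in Eq.~(\ref{master}), we get
\begin{equation}\label{gap}
\frac34\left[1-n_s-\nu(z)\right]\geq\rho\left(2-\frac s2-7\rho\right).
\end{equation}
If $z_\hc\geq7$, the right side is non-negative, because $s/2+7\rho\leq14/z$. As $\nu$ is decreasing, $1-n_s\geq\nu(z_\hc)\geq\nu(z_\St)$. If $z_\hc<7$, Eq.~(\ref{half}) gives $1-n_s>8/27>\nu(11)>\nu(z_\St)$, since $N_\St(11)<7$. This proves Eq.~(\ref{resB}).

\subsection{Ranges of $e$ and $\alpha$}
For a general model we define $e=1/g$ and $\alpha^4=3/|K(0)|$, in agreement with Eq.~(\ref{FBI}).

\medskip
\noindent\textbf{Result 3.} \emph{Let $F$ have a causal embedding and satisfy (B). If $50\leq N\leq60$, $n_s\geq0.9577$ and $A_s=2.1\times10^{-9}$, then}
\begin{equation}\label{windows}
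4.5\times10^{-5}<e<6.6\times10^{-5},\qquad \alpha>0.137,\qquad
2.0\times10^{-3}<r<4.2\times10^{-3}.
\end{equation}

All quantities in the derivation are taken at horizon crossing. Equation~(\ref{half}) and Result~2 give $61<z<84.85$, so $s+\rho<0.033$. Equation~(\ref{gap}) and Table~\ref{tab:St} then give
\begin{equation}
\rho\,(1.983-7\rho)\leq\tfrac34(0.0423-0.03217)<0.0076 .
\end{equation}
The left side increases on $0\leq\rho\leq0.033$, and so $\delta\leq\rho<0.0039$. Therefore $zs=2-z\rho>1.669$. Together with $s\leq2/z_\St(50)$ this gives $0.0196<s<0.02804$, and hence the range of $r$.

Because $K$ is non-decreasing, $\ell-\tau=\int_0^\tau(\tau-\tau')K\,d\tau'$ lies between $0$ and $\int_0^\tau\tau'K\,d\tau'=\delta U/2$. Since $\ell=(1-\delta)U$,
\begin{equation}\label{taub}
\left(1-\tfrac32\delta\right)U\leq\tau\leq(1-\delta)U .
\end{equation}
Equation~(\ref{delta}) gives $\delta U\geq K(0)\tau^2$, and the amplitude fixes $U=8\pi^2A_sy^2s^2$. Using $y(1-\frac32\delta)=y-\frac32z\rho>z$, we find
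\begin{equation}
K(0)\leq\frac{\delta}{8\pi^2A_s(zs)^2}<8.45\times10^3 ,
\end{equation}
which implies $\alpha>0.137$. Finally, $\xi=(2-\delta)U/\sqrt{2\tau}$, so Eq.~(\ref{taub}) gives $1\leq\xi/\sqrt{2U}<1.001$. The range of $e$ follows from
\begin{equation}
e=\frac{4\xi}{z}=16\pi\sqrt{A_s}\;\frac{y}{z}\,s\;\frac{\xi}{\sqrt{2U}},\qquad 1<\frac yz<\frac{62}{61}.
\end{equation}

\section{Two Solvable Causal Models}\label{sec:ex}

\subsection{The BI model with $\beta<0$}
Put $b=-3\beta/(16g^4)$ and take $0<b<1$. Then $U=(\sqrt{1+bz^2}-1)/\lambda$. The substitution $z=2t/(1-bt^2)$ removes the square root and gives
\begin{equation}\label{BIsol}
s=\frac{1-bt^2-2bt^3}{t(1+bt^2)},\qquad Q=\frac{bt^2(3-bt^2)}{1+bt^2},\qquad
\alpha^4=12\pi^2A_s\,y^2s^2\,\frac{1-bt^2}{bt^2}.
\end{equation}
Equations~(\ref{obs}) and (\ref{master}) now give $r$ and $n_s$ as rational functions of $t$.

The differential $dN=\frac32\,d\ln y/s$ is also rational, and $dN/dt$ vanishes at infinity. Its poles are simple. They are the zeros of $y$, where $s=-2$; the poles of $y$, where $s=-1$; and the three roots $t_i$ of $1-bt^2-2bt^3$, where the residue is $-3/(4Q)$ by Eq.~(\ref{s}). Hence
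\begin{equation}\label{BIN}
N=\frac34\left[\ln\frac{(1-bt^2)^2}{1+2t-bt^2}
-\sum_{i=1}^3\frac{(1+t_i)(1+2t_i)}{1+3t_i}\ln\left(1-\frac{t}{t_i}\right)\right]_{t_{\rm end}}^{t_\hc}.
\end{equation}
The positive root is a maximum of $V$. It replaces the rising tail found for $\beta>0$ in \cite{Man}.

For example, $b=9\times10^{-7}$ and $t_\hc=40$ give $N\simeq58.4$, $n_s=0.9582$ and $\alpha=0.153$. The general bound $\alpha>0.137$ is therefore within about $11\%$ of the best possible one.

\subsection{A model with a larger spectral index}
A condition such as (A) is needed in Result~2. To see this, let
\begin{equation}
f(z)=\frac{10\,x^4}{1+x^4},\qquad x=\frac z{50},\qquad Z=z+(1+z)f'(z),
\end{equation}
where primes now denote $d/dz$, and define for $z>-1$
\begin{equation}\label{Vex}
V=V_\St\,\exp\left(-\int_0^z\frac{2f'(u)}{u\,Z(u)}\,du\right).
\end{equation}
Both $f'$ and $Z$ have the sign of $z$. The integrand is smooth and has the sign of $u$, so $V\leq V_\St$. Differentiation gives $s=2/Z$ and
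\begin{equation}
\frac{d^2U}{dz^2}=\frac{2U}{Z^2}\left[(1+f')^2-f''\right]>0,
\end{equation}
because $f'>-10^{-5}$ and $f''\leq0.048$. Thus Eq.~(\ref{Vex}) defines a stable $F(R)$, and Eq.~(\ref{lam}) gives a causal embedding of it. Its predictions are
\begin{equation}\label{exobs}
N=N_\St(z)+\frac34f(z),\qquad r=\frac{64}{3Z^2},\qquad 1-n_s=\frac{8\,(1+yZ')}{3Z^2},
\end{equation}
where an end point shift of $N$ smaller than $10^{-4}$ is omitted. Table~\ref{tab:ex} shows that they match the ACT central value for $N$ between $51$ and $59$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$z_\hc$ & $Z$ & $Z'$ & $N$ & $n_s$ & $10^3r$\\ \hline
65 & 72.80 & 0.7671 & 50.9 & 0.9740 & 4.03\\ \hline
70 & 76.65 & 0.7757 & 55.0 & 0.9745 & 3.63\\ \hline
75 & 80.58 & 0.7995 & 59.0 & 0.9746 & 3.29\\ \hline
\end{tabular}
\caption{Values of Eq.~(\ref{exobs}).}
\label{tab:ex}
\end{table}

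\section{Discussions}\label{sec:disc}
Our results change the parameter space of \cite{Man} in three ways. The sign of $\beta$ must be reversed, and Eq.~(\ref{windows}) leaves $-1.4\times10^{12}<\beta\leq0$. The coupling $e$ is bounded on both sides, with an upper limit four times smaller. The data bound $\alpha$ from below. They cannot bound it from above while the Starobinsky model is allowed, since that model is the limit $\alpha\to\infty$.

For $N\leq60$, no causal extension obeying (A) reaches $n_s=0.9693$. A dominant $R^4$ term therefore cannot account for $n_s\simeq0.974$ in this framework. If that value is confirmed, the effective $R^4$ coupling must fall by more than half somewhere below the curvature of horizon crossing, or else $N$ must exceed $60$, as it can with a stiff reheating phase \cite{DUZ}. The model (\ref{Vex}) shows that the first option is consistent. Its scale $z=50$ is chosen by hand, so it is an existence proof only.

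Result~1 concerns the classical bosonic equations of the action (\ref{action}), taken in complete form. We have not examined fermion propagation. If the action is regarded as a truncated expansion with cutoff $M$, dispersive arguments that include gravity tolerate negative four-vector couplings of order $1/(M^2M_{\rm pl}^2)$ \cite{Henr}, and we claim no dispersive bound. Vector multiplet models with a different K\"ahler function \cite{FKLP0}, and $F(R)$ supergravities based on chiral multiplets \cite{AMN}, lie outside the class treated here.

\section{Conclusions}\label{sec:concl}
An $F(R)$ model has a causal embedding in the FKLP action exactly when $V\leq V_\St$. The BI-extended model passes this test only for $\beta<0$. For it, and for all causal extensions whose $R^4$ coupling does not weaken with curvature, the Starobinsky values of $n_s$ and $r$ are upper bounds, and the Planck data confine the parameters to the ranges (\ref{windows}). Causal models with the larger tilt preferred by ACT exist, but they need terms beyond $R^4$ that are important during observable inflation.

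\appendix

\section{Appendix: Characteristics}\label{app:char}
The scalar and Einstein equations of Eq.~(\ref{LE}) contain no second derivatives of $A_\mu$. The divergence of the vector equation is $\nabla^\mu(y^{-2}A_\mu)=0$, which we use to remove $\nabla_\nu\nabla^\mu A_\mu$. In harmonic gauge the principal symbol is then block triangular, and its scalar and graviton blocks give the light cone. The factors of $y$ in $\hat L$ are a Weyl rescaling and do not affect the cones. What remains is the vector block at fixed $\xi$, for which we follow the standard analysis \cite{SPL}.

Let $\mathsf H$ be the Hessian of $\hat L$ in $(S,P)$. For a wave covector $k_\mu$, put $J_1^\nu=k_\mu\mathcal F^{\mu\nu}$ and $J_2^\nu=k_\mu\tilde{\mathcal F}^{\mu\nu}$. The vector block acts on a polarization $a^\nu$ as $\hat L_Sk^2a^\nu-\mathsf H_{ij}J_i^\nu(J_j\cdot a)$. Its determinant is
\begin{equation}
(\hat L_Sk^2)^2\,{\det}_{2\times2}\left(\hat L_Sk^2-\mathsf H\,\Gamma\right),\qquad \Gamma_{ij}=J_i\cdot J_j .
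\end{equation}
Take $\vec\cE$ and $\vec\cB$ along the third axis, and put $u_1=(\cE,\cB)^T$, $u_2=(\cB,-\cE)^T$. Then $\Gamma=(\omega^2-k_3^2)\,u_1u_1^T+k_\perp^2u_2u_2^T$. With $h_{ab}=u_a^T\mathsf Hu_b/\hat L_S$, the remaining cones are $\omega^2=k_3^2+c^2k_\perp^2$, where
\begin{equation}\label{disp}
\left[1-(1+h_{11})c^2\right]\left[1-h_{22}-c^2\right]-h_{12}^2\,c^2=0 .
\end{equation}

Causality requires two roots $c^2\in(0,1]$. Their product and sum are
\begin{equation}
\frac{1-h_{22}}{1+h_{11}}\qquad\text{and}\qquad 1-h_{22}+\frac{1+h_{12}^2}{1+h_{11}} .
\end{equation}
Both are positive only if $1+h_{11}>0$. The product is at most $1$, so $\operatorname{tr}h\geq0$. The left side of Eq.~(\ref{disp}) must be non-negative at $c^2=1$, where it equals $\det h$. Hence $\mathsf H$ is positive semi-definite, and in particular $\hat L_{SS}\geq0$.

For Eq.~(\ref{LhatBI}), $\hat L_S>0$, $\Delta=(1-\lambda\cE^2)(1+\lambda\cB^2)$ and
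\begin{equation}
\frac{\mathsf H}{\hat L_S}=\frac\lambda\Delta\begin{pmatrix}1&\lambda P\\ \lambda P&1-2\lambda S\end{pmatrix},\qquad
h=\lambda(\cE^2+\cB^2)\,\operatorname{diag}\left(\frac1{1-\lambda\cE^2},\frac1{1+\lambda\cB^2}\right).
\end{equation}
Both roots are then given by Eq.~(\ref{speed}). Null fields follow by continuity.

\section{Appendix: Regularity of the constructed action}\label{app:reg}
Let $\hat L$ be given by Eqs.~(\ref{LhatBI}) and (\ref{lam}). Primes denote $d/d\xi$.

\subsection{Invertibility}
Put $G(\cB,\xi)=-\hat L(-\cB^2/2,0,\xi)$, so that $G(0,\xi)=U$. We show that $G_{\xi\xi}>0$ for $0\leq\cB\leq|\xi|$. At $\xi=0$ this is just $U''>0$. We treat $\xi>0$; the other sign follows by reflecting $\xi$.

At a point where $\lambda=0$ we have $\lambda'=0$ and $\lambda''\geq0$. The expansion $G=\frac12(\xi^2+\cB^2)-\frac18\lambda(\xi^2-\cB^2)^2+O(\lambda^2)$ then gives
\begin{equation}
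G_{\xi\xi}=1-\tfrac18\lambda''(\xi^2-\cB^2)^2\geq1-\tfrac18\lambda''\xi^4=U''>0 .
\end{equation}

Where $\lambda>0$, put $T=1/\lambda$ and $w=\sqrt{1+\xi^2/T}$. Then
\begin{equation}
G=\min_{v>0}\left[\frac{v\cB^2}{2}+\frac{\xi^2+T(v-1)^2}{2v}\right].
\end{equation}
The minimum is at $v^2=(T+\xi^2)/(T+\cB^2)$, so $v$ runs from $w$ at $\cB=0$ to $1$ at $\cB=\xi$. Differentiation gives
\begin{equation}\label{Gxx}
vG_\xi=\xi+\tfrac12T'(v-1)^2,\qquad
vG_{\xi\xi}=1+\tfrac12T''(v-1)^2-\frac{\left[\xi-\frac12T'(v^2-1)\right]^2}{T+\xi^2}.
\end{equation}
Thus $G_{\xi\xi}>0$ at $v=1$. For $v>1$, let $\Phi(v)=(T+\xi^2)\,vG_{\xi\xi}/(v-1)^2$ at fixed $\xi$. We know that $\Phi(w)>0$, because $U''>0$, and
\begin{equation}
\frac{d\Phi}{dv}=-\frac{2\left[T+(v-1)\xi T'\right]}{(v-1)^3}-\frac12T'^2(v+1).
\end{equation}
So it suffices to prove $T+(w-1)\xi T'>0$, which makes $\Phi$ decreasing on $(1,w]$.

Suppose the contrary, and let $q=U'(\xi)>0$. The first equation in (\ref{Gxx}) at $v=w$, with $\xi^2=T(w^2-1)$, gives
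\begin{equation}\label{contra}
1-\frac q\xi\geq\frac{2w^2-1}{2w(w+1)}>\sqrt{\frac{w-1}{w+1}} .
\end{equation}
In particular $0<q<\xi$, so $q\in\mathcal I$. Convexity and Eq.~(\ref{crit}) give $U(\xi)+q(q-\xi)\leq U(q)\leq q^2/2$. Since $U(\xi)=\xi^2/(w+1)$, this reads $(1-q/\xi)^2\leq(w-1)/(w+1)$, which contradicts Eq.~(\ref{contra}).

Now set $D=-\hat L_\xi$. On $\Omega_0$, at fixed $\cB$, it increases strictly with $\xi$ and equals $\xi$ on the edge $\cB=|\xi|$. The map $(S,P,\xi)\mapsto(S,P,D)$ is therefore a local diffeomorphism along $\Omega_0$ and maps $\Omega_0$ homeomorphically onto its image. So it is invertible on a neighbourhood. There $L=\hat L+\xi D$ is a smooth function of $(S,P,D)$, with $\partial_DL=\xi$ and $\partial_D^2L>0$.

\subsection{Supersymmetric form}
We must show that $\Lambda=(L-S-D^2/2)/\Pi$ is smooth. On $\Omega_0$, $\Pi$ vanishes only on the edge $\cB=|\xi|$, so it is enough to work near that edge.

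Let $\tilde D=\xi\sqrt{\Delta/(1+\lambda\xi^2)}$ be the extremizing value that led to Eq.~(\ref{LhatBI}), and let $\tilde\Pi$ be $\Pi$ with $D$ replaced by $\tilde D$. By Eq.~(\ref{Llam}) and stationarity in $\tilde D$,
\begin{equation}
\hat L=S+\tfrac12\tilde D^2-\xi\tilde D+\tilde\Pi\,\chi_1,\qquad
D=\tilde D-\lambda'\,\partial_\lambda L_\lambda=\tilde D-\tilde\Pi\,\chi_2,
\end{equation}
with smooth $\chi_1$ and $\chi_2$. It follows that
\begin{align}
L-S-\tfrac12D^2&=\tilde\Pi\left[\chi_1+\chi_2\left(\tfrac12(D+\tilde D)-\xi\right)\right],\\
\Pi&=\tilde\Pi\left[1-\tfrac12\chi_2(D+\tilde D)\left(2S+\tfrac12D^2+\tfrac12\tilde D^2\right)\right].
\end{align}
On the edge, $D=\tilde D=\xi$ and $S=-\xi^2/2$, so the last square bracket equals $1$. The ratio of the two brackets is $\Lambda$, which is therefore smooth.

\end{document}
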